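\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PS}{\mathfrak{S}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\msgn}{msgn}
\DeclareMathOperator{\lpsgn}{lpsgn}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Signs of lozenge tilings]{Signs of lozenge tilings, perfect matchings, and lattice paths: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lozenge tiling of a triangular region has one sign as a perfect matching and another as a family of non-intersecting lattice paths. Cook and Nagel proved that the product of these signs does not depend on the tiling, and hence that the bi-adjacency matrix and the lattice path matrix of the region have the same determinant, up to sign. We prove their theorem by computing the sign of one permutation in two ways. The argument identifies the product of the signs explicitly and is valid for all balanced subregions. We also settle the question of Cook and Nagel whether the equality of determinants extends to such subregions.
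\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The lozenge tilings of a hexagon can be counted by a determinant in two classical ways. One may regard them as perfect matchings of a piece of the honeycomb graph and use its bi-adjacency matrix. One may also regard them as families of non-intersecting lattice paths and use a matrix of binomial coefficients.

Cook and Nagel \cite{CN13, CN17} studied both constructions for \emph{triangular regions}. Such a region $T$ is what remains of a large triangle after upward-pointing triangles, called punctures, have been cut out. The bi-adjacency matrix $Z(T)$ and the lattice path matrix $N(T)$ are still defined, but their determinants now count tilings with signs. A tiling $\tau$ contributes its \emph{perfect matching sign} $\msgn\tau$ to the first and its \emph{lattice path sign} $\lpsgn\tau$ to the second. The main theorem on these signs \cite[Theorem~5.17]{CN13} says that, for a balanced triangular region, $\msgn\tau\cdot\lpsgn\tau$ is the same for all tilings and
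\[
    |\det Z(T)| = |\det N(T)|.
\]
Since $Z(T)$ describes multiplication by $x+y+z$ on a monomial algebra, this makes binomial determinants available for deciding the weak Lefschetz property. Gilmore \cite{Gi} has also used the theorem to invert the Kasteleyn matrix of a hexagon.

The proof of Cook and Nagel compares two tilings by twisting cycles of lozenges. It follows each sign through an induction on the number of punctures, in which the region is cut open and enlarged so that one puncture disappears.

Here we work with one tiling at a time. Join the two ends of each of its lattice paths, so that the paths become the cycles of a permutation. Up to a fixed relabeling, this permutation consists of the perfect matching and the path permutation, side by side. On the other hand, its sign is determined by the total number of steps in the paths, which is the same for every tiling. This proves the theorem (see Proposition~\ref{prop:signs} and Theorem~\ref{thm:main}). No induction on the region, planar topology, or distinction between kinds of punctures is involved. The only result we quote is the Lindstr\"om--Gessel--Viennot theorem, and it is not needed for comparing the signs.

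The ingredients have a history. The closest earlier argument is due to Kuperberg \cite[Section~V]{Ku98}, \cite[Section~3.3]{Ku02}. He passes from paths in an acyclic graph to matchings by splitting one vertex at a time, keeping track of a sign and a matrix pivot at each stage. His comparison with Kasteleyn matrices is stated for end points on the outer face. However, his induction is general, and combined with a count of steps it can be made to give the above theorem. The permutation used here replaces that induction, its auxiliary graphs, and its matrix operations. Finding the sign of a bijection from its paths and cycles is a familiar device, used for example by Chaiken \cite{Ch}. A factor $-1$ for each step likewise occurs in algebraic derivations of the Lindstr\"om--Gessel--Viennot theorem (see, e.g., \cite{We}). Our contribution is to show that this device, written in the monomial labels of \cite{CN13}, proves the theorem of Cook and Nagel directly.

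Section~\ref{sec:regions} fixes the notation. In Section~\ref{sec:signed} we define the two signs and prove the theorem. In Section~\ref{sec:general} we answer \cite[Question~12.1]{CN13}, which concerns arbitrary balanced subregions. The equality of determinants can fail for them, but it always holds if one counts only the paths that stay in the region.

\section{Regions and monomials}\label{sec:regions}

We use the labeling of \cite{CN13}. Let $\mathcal{T}_d$ be an equilateral triangle of side length $d\geq 1$, divided into unit triangles. The upward-pointing unit triangles are labeled by the monomials of degree $d-1$ in $x,y,z$, and the downward-pointing ones by the monomials of degree $d-2$. The neighbors of a downward-pointing triangle $b$ are $xb$ above it, $yb$ to its left, and $zb$ to its right. We identify triangles with their labels and write $\deg_z u$ for the exponent of $z$ in $u$.

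A \emph{subregion} $T\subset\mathcal{T}_d$ consists of any set $B$ of downward-pointing triangles and any set $W$ of upward-pointing triangles. It is \emph{balanced} if $\#B=\#W$. For a monomial ideal $I\subset K[x,y,z]$, where $K$ is a field, the \emph{triangular region} $T_d(I)$ is the subregion formed by the triangles whose labels are not in $I$.

A lozenge is a pair of adjacent unit triangles. Thus a \emph{lozenge tiling} of $T$ is the same as a bijection
\[
    \tau\colon B\to W \quad\text{with}\quad \tau(b)\in\{xb,\,yb,\,zb\} \text{ for all } b\in B.
\]

\section{The two signs of a lozenge tiling}\label{sec:signed}

Throughout this section $T$ is a balanced subregion. We assume that it is triangular only where this is stated. The determinant of a $0\times0$ matrix is $1$.

\subsection{Perfect matchings}

Write $B=\{B_1,\ldots,B_n\}$ and $W=\{W_1,\ldots,W_n\}$. Here and below, any fixed numbering will do, in particular the reverse-lexicographic one of \cite{CN13}. The \emph{bi-adjacency matrix} $Z(T)$ has $(i,j)$-entry $1$ if $B_i$ and $W_j$ are adjacent, and $0$ otherwise.

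\begin{definition}
The \emph{perfect matching sign} of a tiling $\tau$ is $\msgn\tau:=\sgn\pi$, where $\pi\in\PS_n$ is given by $\tau(B_i)=W_{\pi(i)}$.
\end{definition}

The non-zero terms in the expansion of the determinant correspond to the tilings, so
\begin{equation}\label{eq:detZ}
    \det Z(T)=\sum_\tau \msgn\tau .
\end{equation}

\subsection{Families of non-intersecting lattice paths}

Each unit triangle has one edge parallel to the upper-left side of $\mathcal{T}_d$. The midpoints of these edges, taken over the triangles of $T$, form the vertex set $L(T)$. We give the midpoint on an upward-pointing triangle $u$ the label $u$. The midpoint on a downward-pointing triangle $b$ then has the label $zb$, and so $L(T)=W\cup zB$. Put $A=W\setminus zB$ and $E=zB\setminus W$. We obtain two partitions
\begin{equation}\label{eq:partitions}
    L(T)=zB\sqcup A=W\sqcup E .
\end{equation}
As $T$ is balanced, $A$ and $E$ have the same size. Write $A=\{A_1,\ldots,A_m\}$ and $E=\{E_1,\ldots,E_m\}$.

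Identify the monomial $x^py^qz^r$ of degree $d-1$ with the point $(d-1-q,\,p)\in\ZZ^2$. A \emph{lattice path} in $\ZZ^2$ takes unit steps to the right or down, that is, each step multiplies by $z/y$ or by $z/x$. All exponents change monotonically, so a path between two monomials visits only monomials. Its steps therefore have the form
\[
    yb\to zb \qquad\text{or}\qquad xb\to zb,
\]
where $b$ is a monomial of degree $d-2$. Each step raises $\deg_z$ by one.

The \emph{lattice path matrix} $N(T)$ has as its $(i,j)$-entry the number of lattice paths in $\ZZ^2$ from $A_i$ to $E_j$. By a \emph{family} we mean $m$ pairwise vertex-disjoint lattice paths that join $A_j$ to $E_{\lambda(j)}$, $j=1,\ldots,m$, for some $\lambda\in\PS_m$. We call $\lambda$ the \emph{permutation of the family}. A family is \emph{in $L(T)$} if all its vertices are.

\begin{theorem}[Lindstr\"om \cite{Li}, Gessel--Viennot \cite{GV}]\label{thm:lgv}
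Let $A_1,\ldots,A_m,E_1,\ldots,E_m$ be distinct vertices of a finite acyclic directed graph, and let $M_{ij}$ be the number of directed paths from $A_i$ to $E_j$. Then $\det M=\sum\sgn\lambda$, where the sum is over all $\lambda\in\PS_m$ and all $m$-tuples of pairwise vertex-disjoint directed paths joining $A_j$ to $E_{\lambda(j)}$, $j=1,\ldots,m$.
\end{theorem}

Given a tiling $\tau$, draw the step $\tau(b)\to zb$ for every $b\in B$ with $\tau(b)\neq zb$. These are the segments that join two vertices of $L(T)$ on a common lozenge. Let $\Lambda(\tau)$ be the set of these steps. The following correspondence is classical. We include a proof since we need its explicit form.

\begin{lemma}\label{lem:bijection}
The map $\tau\mapsto\Lambda(\tau)$ is a bijection from the tilings of $T$ to the families in $L(T)$. Its inverse is given by
\begin{equation}\label{eq:inverse}
    \tau(b)=
    \begin{cases}
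        \text{the predecessor of $zb$} & \text{if $zb$ lies on a path of the family},\\
        zb & \text{otherwise}.
    \end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau$ be a tiling. At a vertex of $A$ one step starts and none ends. At a vertex of $E$ one step ends and none starts. Any other vertex has the form $zb\in W\cap zB$. It meets no step if $\tau(b)=zb$, and otherwise one step ends and one starts there. There are no cycles because steps raise $\deg_z$. Hence $\Lambda(\tau)$ is a family in $L(T)$, and \eqref{eq:inverse} holds.

Conversely, take a family in $L(T)$. Its paths are disjoint and use up all of $A$ and $E$ as starting and end points, so no step starts in $E$ or ends in $A$. By \eqref{eq:partitions}, every step goes from $W$ to $zB$. Now define $\tau$ by \eqref{eq:inverse}. If $zb$ lies on a path, then it has a predecessor because $zb\notin A$, and this predecessor is in $W\cap\{xb,yb\}$. If $zb$ lies on no path, then $zb\notin E$, and so $zb\in W$. The values of the first kind are distinct and lie on the paths, while those of the second kind are distinct and do not. Thus $\tau\colon B\to W$ is injective, hence a tiling, and $\Lambda(\tau)$ is the given family.
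\end{proof}

\begin{definition}
The \emph{lattice path sign} of a tiling $\tau$ is $\lpsgn\tau:=\sgn\lambda$, where $\lambda$ is the permutation of $\Lambda(\tau)$.
\end{definition}

The matrix $N(T)$ also counts paths that leave $L(T)$. For triangular regions this does not affect its determinant.

\begin{lemma}\label{lem:detN}
If $T=T_d(I)$ is a balanced triangular region, then every family is in $L(T)$. Consequently,
\[
    \det N(T)=\sum_\tau\lpsgn\tau .
\]
\end{lemma}

\begin{proof}
Follow a path of the family. It starts in $W$. Suppose it steps from some $u\in W$ to $zb$. Then $b$ divides $u\notin I$, so $b\in B$, and $zb$ lies in $L(T)=W\sqcup E$. If $zb\in W$, we repeat the argument. If $zb\in E$, then some path of the family ends at $zb$, and by disjointness it is the one we are following. This proves the first claim. For the second, apply Theorem~\ref{thm:lgv} to the graph of all monomials of degree $d-1$ and all steps between them, and use Lemma~\ref{lem:bijection}.
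\end{proof}

\subsection{Comparing the signs}

By \eqref{eq:partitions}, the assignments $zB_i\mapsto W_i$ and $A_j\mapsto E_j$ define a permutation $\theta$ of $L(T)$. Set
\[
    s=\sum_{j=1}^m\deg_z E_j-\sum_{j=1}^m\deg_z A_j
    \qquad\text{and}\qquad
    \varepsilon(T)=(-1)^s\sgn\theta .
\]
No tiling enters these definitions.

\begin{proposition}\label{prop:signs}
Every lozenge tiling $\tau$ of a balanced subregion $T$ satisfies
\[
    \msgn\tau\cdot\lpsgn\tau=\varepsilon(T).
\]
\end{proposition}

\begin{proof}
Let $\pi$ and $\lambda$ be the permutations that define the two signs. By \eqref{eq:partitions}, we get a permutation $\rho$ of $L(T)$ by setting
\[
    \rho(zB_i)=\tau(B_i)=W_{\pi(i)}
    \qquad\text{and}\qquad
    \rho(A_j)=E_{\lambda(j)} .
\]
Then $\theta^{-1}\rho$ permutes $zB$ according to $\pi$, and $A$ according to $\lambda$. Therefore
\[
    \sgn\theta\cdot\sgn\rho=\sgn\pi\cdot\sgn\lambda .
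\]

By \eqref{eq:inverse}, $\rho$ fixes the vertices off the paths of $\Lambda(\tau)$. On each path it sends the first vertex to the last and moves every other vertex back by one step. So a path with $k$ steps is a cycle of $\rho$ of length $k+1$, which has sign $(-1)^k$. The path starting at $A_j$ has $\deg_z E_{\lambda(j)}-\deg_z A_j$ steps, and these numbers add up to $s$. Hence $\sgn\rho=(-1)^s$.
\end{proof}

We arrive at the theorem of Cook and Nagel, with the sign made explicit.

\begin{theorem}\label{thm:main}
Let $T=T_d(I)$ be a balanced triangular region.
\begin{enumerate}
    \item[(i)] For any two lozenge tilings $\tau$ and $\tau'$ of $T$,
    \[
        \msgn\tau\cdot\lpsgn\tau=\msgn\tau'\cdot\lpsgn\tau'.
    \]
    \item[(ii)] One has $\det Z(T)=\varepsilon(T)\det N(T)$. In particular, $|\det Z(T)|=|\det N(T)|$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both sides in (i) equal $\varepsilon(T)$ by Proposition~\ref{prop:signs}. For (ii), sum the identity $\msgn\tau=\varepsilon(T)\lpsgn\tau$ over all tilings and use \eqref{eq:detZ} and Lemma~\ref{lem:detN}. If there are no tilings, both determinants are zero.
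\end{proof}

We illustrate the argument with a region whose tilings have different signs.

\begin{example}
Let $T=T_4(x^3,y^3,z^3,xyz)$, and number the triangles and vertices as follows:
\begin{align*}
    B&=(x^2,\ xy,\ y^2,\ xz,\ yz,\ z^2), & A&=(xy^2,\ x^2y),\\
    W&=(x^2y,\ xy^2,\ x^2z,\ y^2z,\ xz^2,\ yz^2), & E&=(z^3,\ xyz).
\end{align*}
Then $s=4$ and $\theta$ is an $8$-cycle, so $\varepsilon(T)=-1$. There are two tilings. We list their paths, together with $\pi$ and $\lambda$ in one-line notation:
\[
\begin{array}{ll|c|c}
    \text{path from } A_1 & \text{path from } A_2 & \pi & \lambda\\ \hline
    xy^2\to y^2z\to yz^2\to z^3 & x^2y\to xyz & 312546 \text{ (odd)} & 12 \text{ (even)}\\
    xy^2\to xyz & x^2y\to x^2z\to xz^2\to z^3 & 124365 \text{ (even)} & 21 \text{ (odd)}
\end{array}
\]
In both cases $\rho$ is the product of a $2$-cycle and a $4$-cycle, and the two signs multiply to $-1$.
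\end{example}

\section{Arbitrary subregions}\label{sec:general}

Cook and Nagel ask in \cite[Question~12.1]{CN13} whether $|\det Z(T)|=|\det N(T)|$ holds for every non-empty balanced subregion $T$. With their definition of $N(T)$, which is the one used above, the answer is no.

\begin{example}
Let $T\subset\mathcal{T}_3$ be given by $B=(y,z)$ and $W=(xy,yz)$. Then $L(T)=\{xy,yz,z^2\}$, $A=\{xy\}$, and $E=\{z^2\}$. There are two lattice paths from $xy$ to $z^2$, one through $yz$ and one through $xz$. Hence
\[
    \det Z(T)=\det\begin{pmatrix}1&1\\0&1\end{pmatrix}=1,
    \qquad\text{whereas}\qquad
    \det N(T)=2 .
\]
\end{example}

The discrepancy comes from the path through $xz\notin L(T)$, and paths that leave $L(T)$ are the only obstruction. Let $N^\circ(T)$ be the matrix whose $(i,j)$-entry is the number of lattice paths from $A_i$ to $E_j$ with all vertices in $L(T)$.

\begin{theorem}
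For every balanced subregion $T\subset\mathcal{T}_d$, the product $\msgn\tau\cdot\lpsgn\tau$ is independent of the tiling $\tau$, and
\[
    \det Z(T)=\varepsilon(T)\det N^\circ(T).
\]
\end{theorem}

\begin{proof}
The first claim is Proposition~\ref{prop:signs}. Apply Theorem~\ref{thm:lgv} to the graph formed by $L(T)$ and all steps between its vertices. By Lemma~\ref{lem:bijection}, this gives $\det N^\circ(T)=\sum_\tau\lpsgn\tau$. The second claim now follows from \eqref{eq:detZ} and Proposition~\ref{prop:signs}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Ch}
S.~Chaiken, \emph{A combinatorial proof of the all minors matrix tree theorem}, SIAM J. Algebraic Discrete Methods \textbf{3} (1982), 319--329.

\bibitem{CN13}
D.~Cook II and U.~Nagel, \emph{Enumerations of lozenge tilings, lattice paths, and perfect matchings and the weak Lefschetz property}, preprint (2013), arXiv:1305.1314.

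\bibitem{CN17}
D.~Cook II and U.~Nagel, \emph{Signed lozenge tilings}, Electron. J. Combin. \textbf{24} (2017), no.~1, Paper 1.9.

\bibitem{GV}
I.~Gessel and X.~Viennot, \emph{Determinants, paths, and plane partitions}, preprint (1989).

\bibitem{Gi}
T.~Gilmore, \emph{Inverting the Kasteleyn matrix for holey hexagons}, preprint (2017), arXiv:1701.07092.

\bibitem{Ku98}
G.~Kuperberg, \emph{An exploration of the permanent-determinant method}, Electron. J. Combin. \textbf{5} (1998), Research Paper 46; arXiv:math/9810091.

\bibitem{Ku02}
G.~Kuperberg, \emph{Kasteleyn cokernels}, Electron. J. Combin. \textbf{9} (2002), Research Paper 29; arXiv:math/0108150.

\bibitem{Li}
B.~Lindstr\"om, \emph{On the vector representations of induced matroids}, Bull. London Math. Soc. \textbf{5} (1973), 85--90.

\bibitem{We}
N.~Weaver, \emph{Linear and matrix generalizations of some combinatorial min-max theorems}, preprint (2026), arXiv:2605.30048.

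\end{thebibliography}

\end{document}
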